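# The Rate Cost of Exponential Semantic Security for Wiretap Channels of Type II

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldfeld, Cuff and Permuter found the semantic-security capacity $C$ of the type II wiretap channel with a noisy main channel, in which the eavesdropper reads any fraction $\alpha$ of the transmitted symbols. Below $C$, the leakage can be made at most $e^{-n\gamma}$ for some $\gamma>0$. We determine how much rate a prescribed small exponent $\gamma$ costs. For every main channel with $C>0$, the loss is at least linear in $\gamma$, and the perfect-secrecy capacity is strictly below $C$. If the capacity formula has a unique maximizer and its information density has variance $V>0$, the loss is $(1+o(1))\sqrt{2\alpha(1-\alpha)V\gamma}$. If $V=0$, the loss is of order $\gamma$, and it equals $(1+o(1))\gamma$ for noiseless and erasure main channels. This gives the exact leading term for every binary-input main channel.

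The converses hold for all stochastic encoders and rest on two lemmas. One limits how fast the leakage can fall as the eavesdropper reads fewer symbols. The other recovers the auxiliary sequence of a nearly optimal code from its message and channel input.

## I. Introduction

Semantic security (SS) requires the eavesdropper to learn almost nothing about the message, whatever its distribution [2]. In applications, the leakage must be below $e^{-\lambda}$ for a security parameter $\lambda$ chosen in advance. A capacity theorem does not say what a given $\lambda$ costs. We study this cost for the wiretap channel of type II (WTC II), when $\lambda$ is a small multiple of the blocklength.

The memoryless wiretap channel (WTC I) was solved by Wyner [3] and by Csiszár and Körner [4]. Ozarow and Wyner [5] introduced the WTC II, where the eavesdropper chooses which $\alpha n$ symbols to read, and solved it for a noiseless main channel. After bounds by Nafea and Yener [6], Goldfeld, Cuff and Permuter [1, Theorem 2] proved that the SS-capacity for any discrete memoryless main channel is

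$$C(\alpha)=\max_{U-X-Y}\big[I(U;Y)-\alpha I(U;X)\big].\tag{1}$$

Let $C_\gamma$ be the highest rate attainable with leakage at most $e^{-n\gamma}$. Their theorem says that $C_\gamma\to C(\alpha)$ as $\gamma\downarrow0$.

Later work extended the model [7] and gave efficient codes [8], [9]. For the WTC I, achievable secrecy exponents [10] and exact random-coding exponents [11] are known, as is the second-order rate of semi-deterministic channels [12]. For linear coset codes, leakage is tied to distance distributions, and linear programming bounds apply [14], [15]. We know of no published converse for the exponent of the WTC II that allows arbitrary encoders and decoding errors.

In this work we prove such converses and match them near capacity. Let $V$ be the variance of the information density between $U$ and $X$ under a maximizer of (1). When the maximizer is unique, we show that

$$C(\alpha)-C_\gamma\sim\begin{cases}\sqrt{2\alpha(1-\alpha)V\gamma},& V>0,\\ \gamma,& U=X\text{ uniform},\end{cases}\qquad\gamma\downarrow0.$$

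Every binary-input channel with $C(\alpha)>0$ falls into one of these cases. Without any uniqueness assumption, we show that the loss is at least linear in $\gamma$. Hence the exponential decay in [1] can never be upgraded to superexponential decay, or to perfect secrecy, at the same positive capacity.

The linear converse tests the codeword against a high even power of a correlation, an idea that goes back to the Welch bound [16]. The square-root converse changes the law of the observed subset, as in sphere-packing arguments and in [13]. The useful change of measure depends on the auxiliary sequence, which a general code does not have, so we first construct one. This uses random erasure of observations, in the spirit of the pinning lemma [17], and the Majority Is Stablest theorem [18]. The direct part follows the union-bound method of [1], with constant-composition prefix noise.

Section II collects preliminaries. Sections III and IV prove the two main lemmas. Section V states and proves the results for the WTC II, and Section VI concludes.

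## II. Notations and Preliminaries

Logarithms are natural and $\bar\alpha=1-\alpha$. The restriction of $\mathbf x$ to $\mathcal S\subseteq[1:n]$ is $\mathbf x^{\mathcal S}$. The set of probability mass functions (PMFs) on $\mathcal X$ is $\mathcal P(\mathcal X)$. Both $\|\cdot\|$ and $\operatorname{dist}$ are Euclidean, and Pinsker's inequality gives $\|P-P'\|^2\le\|P-P'\|_1^2\le2D(P\|P')$.

Throughout, $W$ is a channel between finite alphabets $\mathcal X$ and $\mathcal Y$, $q=|\mathcal X|$, $\alpha\in(0,1)$, and $C=C(\alpha)>0$. The function $C(\cdot)$ is convex and $C(1)=0$.

Fix a maximizer $Q_{U,X}$ of (1) with finite $\mathcal U$, positive $Q_U$, and distinct posteriors $P_u=Q_{X|U=u}$. Put

$$\mathcal K=\{P_u\}_{u\in\mathcal U},\qquad \imath(u,x)=\log\frac{P_u(x)}{Q_X(x)},\qquad V=\operatorname{Var}_Q\imath(U,X),$$

with $\imath=0$ off the support of $Q_{U,X}$. The letter $K$ denotes constants that depend only on $W$, $\alpha$ and $Q_{U,X}$ and may change from line to line.

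### A. Unique Maximizers

Let $\phi(P)=H(PW)-\alpha H(P)$. If the posterior of $X$ given $U$ has law $\lambda$, with mean $\bar\lambda$, the objective in (1) equals $\Psi(\lambda)=\phi(\bar\lambda)-\int\phi\,d\lambda$. We call the maximizer *unique* if only one probability measure on $\mathcal P(\mathcal X)$ maximizes $\Psi$.

For a Markov chain $(M,T)-X-Y$ whose last link is $W$, define the *deficit*

$$\operatorname{def}(T)=C-I(M;Y|T)+\alpha I(M;X|T)=C-\mathbb E\phi(P_{X|T})+\mathbb E\phi(P_{X|M,T})\ge0.\tag{2}$$

**Lemma 1 (Consequences of Uniqueness).** *Suppose the maximizer is unique.*

1. *The $P_u$ are affinely independent. For a PMF $\nu$ on $\mathcal U$, the quantity $\psi(\nu)=\phi(\sum_u\nu_uP_u)-\sum_u\nu_u\phi(P_u)$ is positive unless $\nu$ is a point mass.*
2. *Along any sequence with $\operatorname{def}(T)\to0$, both $\mathbb E\|P_{X|T}-Q_X\|$ and $\mathbb E\operatorname{dist}(P_{X|M,T},\mathcal K)$ vanish. If also $T'$ determines $T$ and $\operatorname{def}(T')\to0$, then $\mathbb E\|P_{X|M,T'}-P_{X|M,T}\|^2\to0$.*

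*Proof.* An affine dependence would let us perturb the weights $Q_U$ in two opposite directions with $\bar\lambda$ fixed. Since $\Psi$ is affine along this perturbation, there would be other maximizers. If $\psi(\nu)\le0$, merging a small multiple of $\nu$ into one atom at its mean would also give another maximizer.

For the second part, $\Psi$ is weakly continuous on a compact set. Hence the conditional law of $P_{X|M,T}$ given $T$ converges in probability to the maximizer. This gives the first two limits, and also $\mathbb E\|P_{X|M,T}\|^2\to\sum_uQ_U(u)\|P_u\|^2$. The same holds for $T'$, and the last claim follows from orthogonality of conditional expectations. ∎

### B. The Sum Identity

Let $M$ be finite-valued, let $\mathbf X\in\mathcal X^n$ be jointly distributed with $M$, and let $\mathbf Y$ be the output of $W$. Independently, draw $\boldsymbol\tau$ uniformly from $[0,1]^n$ and $J$ uniformly from $[1:n]$. Write $X=X_J$ and $Y=Y_J$. For a finite-valued observation $\mathbf Z$ generated from $(M,\mathbf X,\boldsymbol\tau)$, put

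$$T=\big(J,\boldsymbol\tau,(Y_j)_{\tau_j<\tau_J},(Z_j)_{\tau_j>\tau_J}\big).\tag{3}$$

Replacing $Z_j$ by $Y_j$ in increasing order of $\tau_j$ and telescoping gives the Csiszár–Körner identity [4]:

$$\tfrac1n\big[I(M;\mathbf Y)-I(M;\mathbf Z|\boldsymbol\tau)\big]=I(M;Y_J|T)-I(M;Z_J|T).\tag{4}$$

We call $\mathbf Z$ a *$\beta$-sample* if, independently for each $j$, $Z_j=X_j$ with probability $\beta$ and $Z_j={?}$ otherwise. For a $\beta$-sample, $I(M;Z_J|T)=\beta I(M;X|T)$, so

$$I(M;\mathbf Y)-I(M;\mathbf Z)\le nC(\beta).\tag{5}$$

### C. Influences

For a scalar or vector function $f$ of independent coordinates, $\operatorname{Inf}_j(f)$ is the expected variance of $f$ over coordinate $j$. Equivalently, it is the least mean squared distance from $f$ to a function that ignores this coordinate. The next statement, of Bourgain type [19], is derived from [18] in Appendix A.

**Lemma 2 (Few Relevant Coordinates).** *For $\beta>0$ and $0<p\le\mathcal I$ there is an integer $N$ with the following property. Let $f$ be a $[0,1]$-valued function on a product of finite probability spaces whose atoms have probability at least $\beta$. If $\mathbb Ef(1-f)\le p$ and $\sum_j\operatorname{Inf}_j(f)\le\mathcal I$, then $f$ is within mean squared distance $7\sqrt{p\mathcal I}$ of a function of at most $N$ coordinates.*

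## III. The Residual Leakage Lemma

Let $(M,\mathbf X)$ be arbitrary, and let $\sigma$ be an independent uniform permutation of $[1:n]$. Define

$$O_N=(\sigma_j,X_{\sigma_j})_{j\le N},\qquad F(N)=I(M;O_N),\qquad h(N)=H(X_{\sigma_{N+1}}|O_N,\sigma_{N+1}).$$

Thus $F(N)$ is the average leakage to $N$ positions. The function $h$ is nonincreasing, and

$$0\le F(N+1)-F(N)\le h(N)\le\log q.\tag{6}$$

The next lemma bounds the leakage to $\mu$ positions from below, given that a single read is informative $k$ steps later.

**Lemma 3 (Residual Leakage).** *For $c>0$ and $\xi\in(0,1)$ there are $\zeta\in(0,1)$, $K_1$ and $k_0$, depending only on $(c,\xi,q)$, such that the following holds. Let $k_0\le k\le\mu$, $N=\mu+k$ and $N+k/\zeta\le N'<n$. Suppose $F(N+1)-F(N)\ge c$.*

1. *If $h(N)-h(N')\le\zeta$, then $F(\mu)\ge e^{-K_1k}$.*
2. *If $\log q-h(N')\le\zeta$, then $F(\mu)\ge q^{-(1+\xi)k}$.*

*Proof.* Consider arrays of vectors in $\mathbb R^{\mathcal X}$ indexed by the $n-N$ positions absent from $O_N$, with inner product $\langle\mathbf a,\mathbf b\rangle=\frac1{n-N}\sum_ia_i\cdot b_i$. Identify a word with its array of point masses.

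Let $p_i=P_{X_i|M,O_N}$. Let $r_i=P_{X_i|O_N}$ in case 1, and let $r_i$ be uniform in case 2. In both cases the average entropy of $r_i$ exceeds that of $p_i$ by at least $c$ in expectation. Uniform continuity of entropy gives $\mathbb E\|\mathbf p-\mathbf r\|^2\ge4c_1$ for some $c_1=c_1(c,q)\in(0,1)$. Since $\|\mathbf p-\mathbf r\|^2\le2$,

$$\mathbb P\big(\|\mathbf p-\mathbf r\|^2\ge c_1\big)\ge3c_1/2.\tag{7}$$

Choose a small $\xi'\in(0,1/2]$, an even $\ell\in[\xi'k,2\xi'k]$, and then $\theta\in(0,1)$, so that for $k\ge k_0$,

$$B:=c_1^{\ell+2}q^{-k-\ell}\ge8q^{-(1+\xi)k},\qquad2(2\theta)^\ell\le B/2.\tag{8}$$

The numbers $\xi'$, $\theta$ and $k_0$ depend only on $(c,\xi,q)$.

Obtain $O^\circ$ from $O_N$ by deleting the last $k+\ell$ symbols but keeping their positions. Given $(M,O_N)$, draw fresh words $\mathbf X'\sim P_{\mathbf X|M,O^\circ}$ and $\mathbf X''\sim P_{\mathbf X|O^\circ}$. We distinguish them with a polynomial of degree $\ell$.

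**A word drawn without the message rarely correlates with $\mathbf p-\mathbf r$.** Let $\mathcal H$ be the event

$$\mathbb P\big(|\langle\mathbf p-\mathbf r,\mathbf X''-\mathbf r\rangle|>\theta\,\big|\,M,O_N\big)>\theta^\ell.$$

Draw a list $\mathcal L=(\mathbf X^{(1)},\mathbf X^{(2)},\dots)$ of fresh independent samples from $P_{\mathbf X|O^\circ}$. On $\mathcal H$, let $A$ be the first index with $|\langle\mathbf p-\mathbf r,\mathbf X^{(A)}-\mathbf r\rangle|>\theta$, and let $\varsigma$ be the sign of this inner product. Off $\mathcal H$, put $A=1$ and $\varsigma=0$. As $\mathbb EA\le\theta^{-\ell}$, we have $H(A,\varsigma)\le\ell\log(1/\theta)+3$.

Let $\hat r_i=P_{X_i|O_N,\mathcal L,A,\varsigma}$. The list is independent of $\mathbf X$ given $O_N$. Subadditivity of entropy over the next $N'-N$ reads therefore shows that the expected average entropy of $\hat r_i$ is at least $h(N')-H(A,\varsigma)/(N'-N)$. In either case of the lemma, Pinsker's inequality gives

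$$\mathbb E\|\hat{\mathbf r}-\mathbf r\|^2\le2\zeta\big(4+\log(1/\theta)\big).$$

Since $\mathbb E[\mathbf X|M,O_N,\mathcal L]=\mathbf p$,

$$\theta\,\mathbb P(\mathcal H)\le\mathbb E\,\varsigma\langle\mathbf X-\mathbf r,\mathbf X^{(A)}-\mathbf r\rangle=\mathbb E\,\varsigma\langle\hat{\mathbf r}-\mathbf r,\mathbf X^{(A)}-\mathbf r\rangle\le\sqrt2\,\mathbb E\|\hat{\mathbf r}-\mathbf r\|.$$

Choose $\zeta$ so small that $\mathbb P(\mathcal H)\le c_1/2$. By (7), the event $\mathcal G=\{\|\mathbf p-\mathbf r\|^2\ge c_1\}\setminus\mathcal H$ has probability at least $c_1$.

**The test.** Put $\Phi(\mathbf x)=\mathbb 1_{\mathcal G}\langle\mathbf p-\mathbf r,\mathbf x-\mathbf r\rangle^\ell$. The definition of $\mathcal H$ and (8) give $\mathbb E\Phi(\mathbf X'')\le\theta^\ell+2^\ell\theta^\ell\le B/2$.

Let $\mathbf p'$ and $\mathcal G'$ be computed from $\mathbf X'$ in place of $\mathbf X$. Given $(M,O^\circ)$, the deleted symbols of $\mathbf X$ and $\mathbf X'$ form two i.i.d. strings with at most $q^{k+\ell}$ values. By Cauchy–Schwarz, the probability that they agree and $\mathcal G$ occurs is at least $q^{-k-\ell}\mathbb P(\mathcal G)^2$. As $\ell$ is even, Jensen's inequality yields

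$$\mathbb E\Phi(\mathbf X')\ge B':=\mathbb E\big[\mathbb 1_{\mathcal G}\mathbb 1_{\mathcal G'}\langle\mathbf p-\mathbf r,\mathbf p'-\mathbf r\rangle^\ell\big]\ge B.$$

Consequently,

$$\mathbb E\Phi(\mathbf X')-\mathbb E\Phi(\mathbf X'')\ge B'/2.\tag{9}$$

**Comparison with the leakage.** Let $\mathbf i$ be a uniform $\ell$-tuple of positions absent from $O_N$, with repetitions allowed. Put $d=\|P_{X_{\mathbf i}|M,O^\circ}-P_{X_{\mathbf i}|O^\circ}\|_1$. Together, $O^\circ$ and $X_{\mathbf i}$ contain the symbols of at most $\mu$ positions, and this set is uniform given its size. Hence $\mathbb Ed^2\le2F(\mu)$.

The test $\Phi(\mathbf x)$ is an average over $\mathbf i$ of functions of $x_{\mathbf i}$ bounded by $2^\ell$. So (9) gives $B/2\le2^\ell\sqrt{2F(\mu)}$, which proves case 1.

In case 2, $\mathbf r$ is constant. The left side of (9) equals $\mathbb E\langle\mathbf a,\mathbf b\rangle$, where

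$$\mathbf a=\mathbb E[\mathbb 1_{\mathcal G}(\mathbf p-\mathbf r)^{\otimes\ell}|M,O^\circ],\qquad\mathbf b=\mathbb E[(\mathbf X-\mathbf r)^{\otimes\ell}|M,O^\circ]-\mathbb E[(\mathbf X-\mathbf r)^{\otimes\ell}|O^\circ].$$

Here $\mathbb E\|\mathbf a\|^2=B'$. A point mass is within distance 1 of the uniform PMF, so $\mathbb E\|\mathbf b\|^2\le\mathbb Ed^2$. Thus $B'/2\le\sqrt{2B'F(\mu)}$, and $F(\mu)\ge B/8$. Now apply (8). ∎

## IV. The Rigidity Lemma

Let $\mathbf Z$ be an $\alpha$-sample, let $T$ be as in (3), and put

$$s=\tau_J,\qquad\pi=P_{X|M,T},\qquad\Theta=(M,\mathbf X,J,s).$$

In the usual converse, $\pi$ plays the role of $P_U$. It is computed from noisy observations. For nearly optimal codes, however, it hardly depends on their noise.

**Lemma 4 (Rigidity).** *Suppose the maximizer is unique. Consider a sequence of pairs $(M,\mathbf X)$ with $n\to\infty$ and $\frac1n[I(M;\mathbf Y)-I(M;\mathbf Z)]\to C$. There are $\mathcal U$-valued functions $\hat U=\hat u(\Theta)$ such that:*

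1. *$\mathbb E\|\pi-P_{\hat U}\|\to0$.*
2. *The conditional law $\Pi$ of $(\hat U,X)$ given $(M,\mathbf X)$ converges in probability to $Q_{U,X}$.*

*Proof.* Treat $\mathcal X$ and $\mathcal Y$ as disjoint. For computing posteriors, $T$ is equivalent to $(J,s,\mathbf D)$, where $\mathbf D=(D_j)_{j\ne J}$. Given $\Theta$, the $D_j$ are independent and equal $Y_j$, $X_j$ or $?$ with probabilities $s$, $(1-s)\alpha$ and $(1-s)\bar\alpha$.

Obtain $\mathbf D^\epsilon$, $T^\epsilon$ and $\pi^\epsilon$ by replacing each $D_j$ with a new blank symbol $*$, independently with probability $\epsilon$. Influences are computed given $\Theta$, and coordinate $j$ consists of $D_j$ and its erasure coin. Terms $o(1)$ vanish along the sequence with the other parameters fixed.

**Step 1: Erasing observations.** Erasing each output with probability $\epsilon$ reduces $I(M;\mathbf Y)$ by at most $\epsilon n\log q$ and cannot increase $I(M;\mathbf Z)$. Applying (4) to the erased vectors gives

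$$(1-\epsilon)\big(C-\operatorname{def}(T^\epsilon)\big)\ge C-\epsilon\log q-o(1).$$

Thus $\operatorname{def}(T^\epsilon)\le\epsilon\log q+o(1)$, uniformly for small $\epsilon$. By Lemma 1, there is a function $\omega(\epsilon)\ge\epsilon$, vanishing as $\epsilon\downarrow0$, such that for large $n$,

$$\mathbb E\|\pi-\pi^{\epsilon'}\|^2\le\omega(\epsilon),\qquad\epsilon'\le\epsilon.\tag{10}$$

Let $P_{\tilde U}$ be a point of $\mathcal K$ nearest to $\pi$, and let $\nu$ be the law of $\tilde U$ given $(M,T^{\epsilon'})$. Lemma 1 and Jensen's inequality show that $\pi^{\epsilon'}-\sum_u\nu_uP_u$ and $P_{X|T^{\epsilon'}}-Q_X$ vanish in mean. By (2), $\mathbb E\psi(\nu)=\operatorname{def}(T^{\epsilon'})+o(1)$.

Let $\delta$ be one third of the least distance between points of $\mathcal K$. Since $\psi$ is continuous and positive away from point masses, for large $n$,

$$\mathbb P\big(\operatorname{dist}(\pi^{\epsilon'},\mathcal K)>\delta\big)\le K\epsilon,\qquad\epsilon'\le\epsilon.\tag{11}$$

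For $j\ne J$, let $\mathcal F_j$ consist of $(M,J,s)$ and all entries of $\mathbf D^\epsilon$ except the $j$th. Put $\pi_j^-=P_{X|\mathcal F_j}$ and $\pi_j^+=P_{X|\mathcal F_j,D_j}$. Then

$$\operatorname{Inf}_j(\pi^\epsilon)\le\mathbb E\big[\|\pi_j^+-\pi_j^-\|^2\big|\Theta\big],\qquad-\frac d{d\epsilon}\mathbb E\|\pi^\epsilon\|^2=\mathbb E\sum_{j\ne J}\|\pi_j^+-\pi_j^-\|^2.\tag{12}$$

Integrating and using (10), we find $\epsilon'\in[\epsilon/2,\epsilon]$ with

$$\mathbb E\sum_j\operatorname{Inf}_j(\pi^{\epsilon'})\le2\omega(\epsilon)/\epsilon.\tag{13}$$

**Step 2: Short side information has little effect.** Let $A$ be a finite-valued function of $(M,\mathbf X,s)$ with $H(A|s)\le\eta n$. We claim that, for large $n$ and some erasure probability $\epsilon_A$,

$$\mathbb E\|P_{X|M,T^{\epsilon_A},A}-\pi\|^2+\mathbb E\|P_{X|T^{\epsilon_A},A}-Q_X\|^2\le\omega_1(\eta),\tag{14}$$

where $\omega_1(\eta)\to0$ as $\eta\downarrow0$.

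Extend $\mathbf D^\epsilon$ to a vector $\tilde{\mathbf D}^\epsilon$ of observations of all $n$ positions, generated by the same rule. Then

$$-\frac d{d\epsilon}I(A;\tilde{\mathbf D}^\epsilon|M,s)=\sum_iI(A;D_i|M,s,\tilde{\mathbf D}^\epsilon_{-i})\ge\frac{n\alpha}2\,\mathbb E\big[(1-s)\|P_{X|M,T^\epsilon,A}-\pi^\epsilon\|^2\big].$$

The same holds with $M$ omitted throughout. Each left side has integral at most $\eta n$. So for some $\epsilon_A\le\eta^{1/3}$, both weighted expectations are at most $K\eta^{2/3}$. Treating $s>1-\eta^{1/3}$ separately bounds the unweighted expectations by $K\eta^{1/3}$. With (10) and Lemma 1, this proves (14).

**Step 3: No single observation is influential.** We show that

$$\mathbb E\max_j\operatorname{Inf}_j(\pi)\to0.\tag{15}$$

Fix small $\rho,\epsilon>0$. Let $v_j$ be the posterior probability of the true symbol $X_j$ given $(M,s,\tilde{\mathbf D}^\epsilon_{-j})$. Then $\mathbb P(v_j\le\rho)\le q\rho$. Hence the set

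$$\mathcal R=\big\{j:\mathbb P(v_j\le\rho|M,\mathbf X,s)>\sqrt\rho\big\}$$

has expected size at most $q\sqrt\rho\,n$. The variable $A=(\mathcal R,\mathbf X^{\mathcal R})$ therefore has entropy at most $\eta(\rho)n$, where $\eta(\rho)\to0$ as $\rho\downarrow0$. Posteriors given $A$ ignore the coordinates in $\mathcal R$. By (14),

$$\mathbb E\max_{j\in\mathcal R}\operatorname{Inf}_j(\pi)\le\omega_1(\eta(\rho)).\tag{16}$$

To handle the other coordinates, use affine independence to choose affine functions $L_u$ that vanish at $P_u$ and equal 1 on the rest of $\mathcal K$. Every PMF $P$ satisfies

$$\|P-P_u\|\le\sqrt2L_u(P)+K\operatorname{dist}(P,\mathcal K).$$

Take $P=\pi$, choose $P_u$ nearest to $\pi_j^-$, and condition on $\mathcal F_j$. Since $\pi_j^\pm$ are conditional expectations of $\pi$, we obtain

$$\mathbb E\big[\|\pi_j^+-\pi_j^-\|\,\big|\,\mathcal F_j\big]\le K\xi_j,\qquad\xi_j=\operatorname{dist}(\pi_j^-,\mathcal K)+\mathbb E[\operatorname{dist}(\pi,\mathcal K)|\mathcal F_j].$$

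If we also condition on $X_j$, the bound becomes $K\xi_j/\rho$, unless the value of $X_j$ has probability at most $\rho$ given $\mathcal F_j$. Conditioning further on $\mathbf X$ changes nothing, because $D_j$ is generated from $(X_j,s)$ alone.

Put $b=(1-s)\bar\alpha$ and $e_\epsilon=\mathbb E[\operatorname{dist}(\pi,\mathcal K)|M,T^\epsilon]$. Given $\Theta$, each observation is independently blank with probability at least $b$, and equals $*$ with probability $\epsilon$. Considering these events at position $j$ gives

$$\mathbb E[\xi_j|\Theta]\le b^{-1}\mathbb E[\operatorname{dist}(\pi^\epsilon,\mathcal K)|\Theta]+\epsilon^{-1}\mathbb E[e_\epsilon|\Theta].$$

For $j\notin\mathcal R$, considering a blank at position $J$ shows that the exceptional event for $X_j$ has probability at most $\sqrt\rho/b$ given $\Theta$. By (12), every $j\notin\mathcal R$ thus satisfies

$$\operatorname{Inf}_j(\pi)\le K\,\mathbb E\Big[\|\pi-\pi^\epsilon\|^2+\frac{\operatorname{dist}(\pi^\epsilon,\mathcal K)}{b\rho}+\frac{e_\epsilon}{\epsilon\rho}+\frac{\sqrt\rho}b\,\Big|\,\Theta\Big].$$

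The right side does not depend on $j$, and $\mathbb Ee_\epsilon=o(1)$. Take expectations over $\{s\le1-\rho^{1/4}\}$ and bound influences by 2 elsewhere. Letting $n\to\infty$, then $\epsilon\downarrow0$, then $\rho\downarrow0$, and using (10) and (16), proves (15).

**Step 4: Construction of $\hat U$.** Let $\chi_u$ be a $[0,1]$-valued Lipschitz function that equals 1 within distance $\delta$ of $P_u$, and 0 within distance $\delta$ of the rest of $\mathcal K$. Put $f=\chi_u(\pi)$ and $f'=\chi_u(\pi^{\epsilon'})$, with $\epsilon'$ from (13). Write $\omega=\omega(\epsilon)$.

By (11), (13) and Markov's inequality, outside a set of $\Theta$ of probability $2\omega^{1/4}+2\epsilon$, we have $s\in[\epsilon,1-\epsilon]$ and

$$\mathbb E[f'(1-f')|\Theta]\le K\omega^{-1/4}\epsilon,\qquad\sum_j\operatorname{Inf}_j(f')\le K\omega^{3/4}/\epsilon.$$

For these $\Theta$, the atom probabilities are bounded below in terms of $\epsilon$. By Lemma 2, $f'$ is within mean squared distance $K\omega^{1/4}$ of a function of $N(\epsilon)$ coordinates. The conditional mean of $f$ given these coordinates has variance at most the sum of their influences. Hence

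$$\operatorname{Var}(f|\Theta)\le2\mathbb E[(f-f')^2|\Theta]+K\omega^{1/4}+N(\epsilon)\max_j\operatorname{Inf}_j(f).$$

By (10) and (15), letting $n\to\infty$ and then $\epsilon\downarrow0$ gives $\mathbb E\operatorname{Var}(f|\Theta)\to0$. Also, $f-\mathbb 1_{\{\tilde U=u\}}$ vanishes in mean. So the most likely value $\hat U$ of $\tilde U$ given $\Theta$ satisfies $\mathbb P(\hat U\ne\tilde U)\to0$. This proves part 1.

**Step 5: The empirical law.** Let $A$ be $\Pi$ with its entries rounded to multiples of $1/n$, so that $H(A)=o(n)$. By (14) and part 1, for suitable $\epsilon_A$, both $P_{X|M,T^{\epsilon_A},A}-P_{\hat U}$ and $P_{X|A}-Q_X$ vanish in mean.

In particular, $\hat U$ agrees with a function of $(M,T^{\epsilon_A},A)$ with probability tending to 1. It follows that

$$\mathbb P(\hat U=u,X=x|A)-\mathbb P(\hat U=u|A)P_u(x)\to0$$

in mean. Summing over $u$ and using affine independence gives $\mathbb P(\hat U=u|A)\to Q_U(u)$. The law of $(\hat U,X)$ given $A$ is within $1/n$ of $\Pi$ in each entry, which proves part 2. ∎

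## V. Wiretap Channel II

### A. Problem Definition

An $(n,R)$ code has $\lceil e^{nR}\rceil$ messages, a stochastic encoder into $\mathcal X^n$, and a decoder for the output of $W$. With $\mu=\lfloor\alpha n\rfloor$, its SS metric is, as in [1],

$$\mathrm{Sem}_\mu=\max_{P_M}\ \max_{|\mathcal S|=\mu}I(M;\mathbf X^{\mathcal S}).$$

**Definition 1 (Capacity at Exponent $\gamma$).** For $\gamma\in(0,\infty]$, a rate $R\ge0$ is *$\gamma$-achievable* if there are $(n,R)$ codes with vanishing maximal error probability and $\mathrm{Sem}_\mu\le e^{-n\gamma}$ for all large $n$. The supremum of these rates is $C_\gamma$.

Thus $C_\infty$ is the perfect-secrecy capacity. Deleting messages increases neither the maximal error nor the SS metric, so the $\gamma$-achievable rates form an interval.

### B. Results

Recall the standing assumptions $\alpha\in(0,1)$ and $C>0$.

**Theorem 1 (Arbitrary Main Channel).** *There are $\kappa,K>0$ such that, for all $\gamma\in(0,\infty)$,*

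$$C-\sqrt{2\alpha\bar\alpha V\gamma}-K\gamma\ \le\ C_\gamma\ \le\ C-\kappa\min\{\gamma,1\}.$$

*In particular, $C_\infty<C$. If $V=0$, then also $C_\gamma\ge C-\gamma$.*

**Theorem 2 (Exact Leading Term).** *Suppose the maximizer of (1) is unique, and let $\gamma\downarrow0$.*

1. *If $V>0$, then $C_\gamma=C-\sqrt{2\alpha\bar\alpha V\gamma}+o(\sqrt\gamma)$.*
2. *If the maximizer is $U=X$ uniform on $\mathcal X$, then $C_\gamma=C-\gamma+o(\gamma)$.*

**Corollary 1 (Binary Inputs).** *If $|\mathcal X|=2$, the maximizer is unique and one of the two cases of Theorem 2 applies.*

The corollary is proved in Appendix B.

**Remark 1.** Letting $\gamma\downarrow0$ in Theorem 1 recovers [1, Theorem 2]. Theorem 2 says that the best exponent at rate $C-\Delta$ is asymptotic to $\Delta^2/(2\alpha\bar\alpha V)$ in the first case and to $\Delta$ in the second. The converses use only a uniform message and vanishing average error probability.

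**Remark 2 (Examples).** Suppose $W$ delivers each symbol with probability $\rho\in(\alpha,1]$ and otherwise erases it. The objective in (1) is then $(\rho-\alpha)I(U;X)$, so

$$C_\gamma=(\rho-\alpha)\log q-\gamma+o(\gamma).$$

The case $\rho=1$ is the Ozarow–Wyner channel.

For a binary symmetric channel with crossover probability $(1-\theta)/2$ and $\sqrt\alpha<\theta<1$, the first case applies with $V=(1-z^2)\operatorname{artanh}^2z$. Here $z\in(0,1)$ solves $\theta\operatorname{artanh}(\theta z)=\alpha\operatorname{artanh}z$, the condition for $\phi$ to be minimal at input bias $\pm z$.

### C. Proofs

#### 1) Theorems 1 and 2: Direct Part

Write $I_*=I(U;X)$ and fix $\gamma'>\gamma$. Take joint types $Q^{(n)}=Q_{U,X}+O(1/n)$ with the same support as $Q_{U,X}$.

**Codebook and Encoder.** For each message, draw $L=\lceil e^{n\tilde R}\rceil$ independent uniform words of type $Q_U^{(n)}$. The encoder chooses one of them uniformly. It then sends a uniform word among those having joint type $Q^{(n)}$ with the chosen one.

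**Error Probability Analysis.** Joint typicality decoding of the $U$-word has vanishing expected average error probability if $R+\tilde R<I(U;Y)$.

**Security Analysis.** Fix $\mathcal S$ of size $\mu$, and let $\Gamma$ be the law of $\mathbf X^{\mathcal S}$ averaged over codebooks. The standard bound on the size of a conditional type class gives

$$\log\frac{P(\mathbf X^{\mathcal S}|\mathbf U)}{\Gamma(\mathbf X^{\mathcal S})}\le\sum_{j\in\mathcal S}\imath(U_j,X_j)+\log\frac{Q_X^\mu(\mathbf X^{\mathcal S})}{\Gamma(\mathbf X^{\mathcal S})}+O(\log n).\tag{17}$$

By Markov's inequality, the second term on the right exceeds $n\gamma'$ with probability at most $e^{-n\gamma'}$.

The first term is the sum of a sample without replacement from $n$ fixed numbers. Their centered values $c_j$ satisfy $\sum c_j=0$ and $\sum c_j^2=nV+O(1)$. Independent Bernoulli variables $B_j$ of mean $\mu/n$ sum to $\mu$ with probability at least $1/(n+1)$. Bernstein's inequality for $\sum_j(B_j-\mu/n)c_j$ therefore gives

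$$\mathbb P\Big(\sum_{j\in\mathcal S}\imath(U_j,X_j)>n(\alpha I_*+\Delta)\Big)\le e^{-n\gamma'+o(n)},\qquad\Delta=\sqrt{2\alpha\bar\alpha V\gamma'}+K\gamma'.$$

We use the standard soft-covering bound [10], [21]: if the left side of (17) exceeds $r$ with probability $p$, then

$$\mathbb E\|P_{\mathbf X^{\mathcal S}|M=m}-\Gamma\|_1\le2p+\sqrt{e^r/L}.$$

For $\tilde R=\alpha I_*+\Delta+4\gamma'$ and $r=n(\alpha I_*+\Delta+\gamma')+O(\log n)$, this is at most $e^{-n\gamma'+o(n)}$.

Changing one codeword changes the distance by at most $2/L$. By McDiarmid's inequality, the distance exceeds its mean by $e^{-n\gamma'}$ with probability at most $\exp(-Le^{-2n\gamma'}/2)$. This is doubly exponentially small, so a union bound covers all $m$ and $\mathcal S$.

Two PMFs on $\mathcal X^\mu$ at $\ell_1$-distance $d\le1/2$ have entropies within $d\log(q^\mu/d)$. Hence $\mathrm{Sem}_\mu\le e^{-n\gamma'+o(n)}$ with probability tending to 1. Select a codebook that is also reliable, and expurgate half the messages. Letting $\gamma'\downarrow\gamma$ proves the first lower bound.

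If $V=0$, use i.i.d. codewords and the memoryless prefix $Q_{X|U}$ instead. Each ratio $P_{\mathbf X^{\mathcal S}|M=m}(\mathbf x)/Q_X^\mu(\mathbf x)$ is an average of $L$ i.i.d. variables of mean 1 with values in $\{0,e^{\mu I_*}\}$. By the Chernoff bound, it differs from 1 by more than $e^{-n\gamma/2}$ with probability at most $2\exp(-Le^{-\mu I_*-n\gamma}/3)$.

For $\tilde R>\alpha I_*+\gamma$, a union bound covers all $(m,\mathcal S,\mathbf x)$. Relative entropy is at most $\chi^2$-divergence, so $\mathrm{Sem}_\mu\le e^{-n\gamma}$. Thus $C_\gamma\ge C-\gamma$. ∎

#### 2) Theorem 1: Converse

Let $R=C-\Delta$ be $\gamma$-achievable, with $\Delta>0$, and let $M$ be uniform. Then $F(\mu)\le e^{-n\gamma}$. By (6), an $(N/n)$-sample leaks at most $F(N)+\sqrt n\log q$. Fano's inequality and (5) therefore give, uniformly in $N$,

$$F(N)\ge n\big(C-C(N/n)-\Delta\big)-o(n).\tag{18}$$

We also need the following consequence of (6).

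$(\ast)$ If $F(\mu+k)-F(\mu)\ge2ck$, then some $k'$ with $\lfloor ck/\log q\rfloor\le k'<k$ satisfies $F(\mu+k'+1)-F(\mu+k')\ge c$.

Indeed, the first $\lfloor ck/\log q\rfloor$ increments contribute at most $ck$.

Convexity and $C(1)=0$ imply $C(\alpha+x)\le C-xC$. So for large $n$, (18) gives the hypothesis of $(\ast)$ with $c=C/4$ whenever $k_*\le k\le n-\mu$, where $k_*=\lceil4\Delta n/C\rceil$.

Take $\zeta$ and $K_1$ from Lemma 3 for this $c$ and $\xi=1/2$. Put $r_0=\lceil(\log q)/\zeta\rceil$. Apply $(\ast)$ to $k=G^rk_*$, for $r=0,\dots,r_0$, where the integer constant $G$ is so large that the resulting indices satisfy $k'_{r+1}\ge(1+1/\zeta)k'_r$. All of them are below $\min\{\mu,n-\mu\}$ if $\Delta\le\Delta_0$, for a constant $\Delta_0\in(0,C)$.

Since $h$ is monotone with values in $[0,\log q]$, some $r<r_0$ has $h(\mu+k'_r)-h(\mu+k'_{r+1})\le\zeta$. Case 1 of Lemma 3 gives

$$e^{-n\gamma}\ge F(\mu)\ge\exp(-K_1G^{r_0}k_*).$$

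Thus $\gamma\le K\Delta$ whenever $\Delta\le\Delta_0$. It follows that $C_\gamma\le C-\min\{\Delta_0,\gamma/K\}$. ∎

#### 3) Theorem 2: Converse for Part 2

As $x\downarrow0$, maximizers for $C(\alpha+x)$ converge to the unique maximizer for $C(\alpha)$, so their $I(U;X)$ tends to $\log q$. Hence

$$C(\alpha+x)\le C-x\log q+o(x).\tag{19}$$

Fix $\xi\in(0,1)$, put $c=(\xi\log q)/10$, and take $\zeta$ from Lemma 3. Let $C-\Delta$ be $\gamma$-achievable, with $\Delta>0$ small in terms of $\xi$. Put

$$k=\Big\lceil\frac{(1+\xi)\Delta n}{\log q}\Big\rceil,\qquad k''=\Big\lceil\frac{4\log q}\zeta\Big\rceil k.$$

By (18) and (19), $F(\mu+k)-F(\mu)\ge\xi\Delta n/2\ge2ck$ for large $n$. So $(\ast)$ supplies an index $k'<k$. Using (6) as well,

$$2k''(\log q-\zeta/4)-\Delta n-o(n)\le F(\mu+2k'')\le1+k''\log q+k''h(\mu+k'').$$

Since $\Delta n/k''\le\zeta/4$, we get $h(\mu+k'')\ge\log q-\zeta$. Apply case 2 of Lemma 3 with $N=\mu+k'$ and $N'=\mu+k''$. It gives $e^{-n\gamma}\ge q^{-(1+\xi)k}$, so $\gamma\le(1+\xi)^2\Delta$. As $\xi$ is arbitrary, the claim follows. ∎

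#### 4) Theorem 2: Converse for Part 1

Suppose the claim fails. Then there are $\theta\in(0,1)$ and a sequence $\gamma\downarrow0$ for which

$$R=C-\theta\sqrt{2\alpha\bar\alpha V\gamma}$$

is $\gamma$-achievable. For each $\gamma$, choose a code with $n\ge\gamma^{-4}$, error probability at most $\gamma$, and $\mathrm{Sem}_\mu\le e^{-n\gamma}$. Limits below are along this sequence.

For a uniform message and an $\alpha$-sample $\mathbf Z$, we have $I(M;\mathbf Y)\ge n(R-K\gamma)$ and $I(M;\mathbf Z)\le1+(1+\sqrt n)\log q$. In view of (5), Lemma 4 applies and supplies $\hat u$ and $\Pi$.

**A biased sample.** Fix $\theta'\in(\theta,1)$, on which constants may now depend, and put $t=\theta'\sqrt{2\alpha\bar\alpha\gamma/V}$. Define

$$g(M,\mathbf X,j,s)=\mathbb 1_{\{\operatorname{Var}_\Pi\imath\le V/\theta'\}}\Big[\imath\big(\hat u(M,\mathbf X,j,s),X_j\big)-\mathbb E_\Pi\imath\Big].$$

This function is bounded. For every $(M,\mathbf X)$, its mean over $(j,s)$ is zero and its mean square is at most $V/\theta'$.

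Given $(M,\mathbf X,\boldsymbol\tau)$, let $Z_j^\dagger$ reveal $X_j$, independently over $j$, with probability

$$a_j=\alpha-t^2+t\,g(M,\mathbf X,j,\tau_j).$$

Couple $Z_j^\dagger$ with $Z_j$, independently over $j$, so that they differ with probability at most $Kt$.

**The biased sample leaks little.** Let $\mathbb P$ and $\mathbb P^\dagger$ be the laws of $(M,\mathbf X,\boldsymbol\tau,\mathbf Z)$ and $(M,\mathbf X,\boldsymbol\tau,\mathbf Z^\dagger)$. Under $\mathbb P^\dagger$ and given $(M,\mathbf X)$, the number of revealed symbols and $\log(d\mathbb P^\dagger/d\mathbb P)$ are sums of $n$ independent bounded terms. The first has mean $n(\alpha-t^2)$. The second has mean at most

$$n\Big(\frac{t^2V}{2\alpha\bar\alpha\theta'}+Kt^3\Big)=n(\theta'\gamma+Kt^3).$$

By Hoeffding's inequality, with probability at least $1-2e^{-n\gamma^2/K}$, at most $\mu$ symbols are revealed and $d\mathbb P^\dagger/d\mathbb P\le e^{n\gamma(1+\theta')/2}$.

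Let $\Lambda=\log\frac{P(M|\mathbf Z)}{P(M)}$, computed from $\mathbb P$. Then $\Lambda\le Kn$. Under $\mathbb P$, conditionally on any revealed set of size at most $\mu$,

$$\mathbb P(\Lambda>2)\le\mathbb E[\Lambda-1+e^{-\Lambda}]\le\mathbb E\Lambda\le e^{-n\gamma}.$$

Hence $\mathbb P^\dagger(\Lambda>2)\le2e^{-n\gamma^2/K}+e^{-n\gamma(1-\theta')/2}\le\gamma$ for small $\gamma$. Using $P_{\mathbf Z}$ as a reference law,

$$I(M;\mathbf Z^\dagger|\boldsymbol\tau)\le D(\mathbb P^\dagger\|\mathbb P)+\mathbb E^\dagger\Lambda\le Kn\gamma.\tag{20}$$

**Single-letter bound.** Form $T^\dagger$ from $\mathbf Z^\dagger$ as in (3), and let

$$\jmath=\log\frac{P(X|M,T^\dagger)}{P(X|T^\dagger)}=\log\frac{P(M|X,T^\dagger)}{P(M|T^\dagger)}.$$

This is a difference of two self-informations on $\mathcal X$, so $\mathbb E\jmath^2\le K$.

In the variational lower bound on mutual information, use the trial posterior $P_{M|X,T^\dagger}$ when $Z_J^\dagger$ reveals $X$, and $P_{M|T^\dagger}$ otherwise. This gives $I(M;Z_J^\dagger|T^\dagger)\ge\mathbb E[a_J\jmath]$. By (4) and (20),

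$$R\le C-\operatorname{def}(T^\dagger)-t\,\mathbb E[g(\Theta)\jmath]+K\gamma.\tag{21}$$

In particular, $\operatorname{def}(T^\dagger)\to0$.

**Identification of $\jmath$.** Form $T^\ddagger$ from the pairs $(Z_j,Z_j^\dagger)$. It determines both $T$ and $T^\dagger$. We have

$$I(M;\mathbf Z,\mathbf Z^\dagger|\boldsymbol\tau)\le I(M;\mathbf Z)+\sum_jH(Z_j^\dagger|Z_j)=o(n)$$

and $I(M;Z_J,Z_J^\dagger|T^\ddagger)\ge\alpha I(M;X|T^\ddagger)$. So (4) gives $\operatorname{def}(T^\ddagger)\to0$.

By Lemma 1, the posteriors of $X$ given $(M,T)$, $(M,T^\ddagger)$ and $(M,T^\dagger)$ are asymptotically equal, and $P_{X|T^\dagger}\to Q_X$. By Lemma 4, these posteriors approach $P_{\hat U}$, and $(\hat U,X)$ lies in the support of $Q_{U,X}$ with probability tending to 1. Thus $\jmath-\imath(\hat U,X)\to0$ in probability, and also in mean because the second moments are bounded. Therefore

$$\mathbb E[g(\Theta)\jmath]=\mathbb E\big[\mathbb 1_{\{\operatorname{Var}_\Pi\imath\le V/\theta'\}}\operatorname{Var}_\Pi\imath\big]+o(1)=V+o(1).$$

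Now (21) gives $R\le C-\theta'\sqrt{2\alpha\bar\alpha V\gamma}+o(\sqrt\gamma)$, contradicting $\theta<\theta'$. ∎

## VI. Summary and Concluding Remarks

We refined the SS-capacity theorem for the WTC II by bounding the rate that a prescribed secrecy exponent costs. For every main channel with positive SS-capacity, the cost of a small exponent is at least linear, and perfect secrecy has strictly smaller capacity. The exact leading term was found for all binary-input channels, for noiseless and erasure channels over any alphabet, and whenever the maximizer is unique with $V>0$.

The sharp constants concern the limit $\gamma\downarrow0$. We do not determine $C_\gamma$ at a fixed exponent, nor $C_\infty$. For larger alphabets, Theorem 1 is all we prove when there are several maximizers. When $V=0$ outside case 2 of Theorem 2, it gives the order of the loss but not its constant.

## Appendix A: Proof of Lemma 2

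Let $\operatorname{Stab}_\rho(f)=\mathbb Ef(\omega)f(\omega')$, where $\omega'$ resamples each coordinate of $\omega$ with probability $1-\rho$. Let $\Gamma_\rho(m)$ be the probability that two standard Gaussians of correlation $\rho$ both lie below their $m$-quantile.

We use the Majority Is Stablest theorem [18, Theorem 4.4] in the following form. For $\beta,p>0$ and $\rho\in[0,1)$ there is $\tau>0$ with this property. On any product of finite spaces with atom probabilities at least $\beta$, every $[0,1]$-valued $f_0$ with all influences at most $\tau$ satisfies $\operatorname{Stab}_\rho(f_0)\le\Gamma_\rho(\mathbb Ef_0)+p$.

Take $k=\lceil\sqrt{\mathcal I/p}\,\rceil$ and $\rho=\cos(\pi/2k)$. Rotating a Gaussian into an independent one in $k$ equal steps, as in [20], gives $m(1-m)\le k(m-\Gamma_\rho(m))$ by the union bound. The Efron–Stein decomposition gives

$$\operatorname{Stab}_\rho(f_0)\ge\mathbb Ef_0^2-(1-\rho)\sum_j\operatorname{Inf}_j(f_0),$$

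and $1-\rho\le2/k^2$. So every $f_0$ as above satisfies

$$\operatorname{Var}f_0\le k\big(\mathbb Ef_0(1-f_0)+p\big)+\frac2k\sum_j\operatorname{Inf}_j(f_0).\tag{22}$$

We reach small influences by the usual device of fixing influential coordinates. Put $\mathcal J_0=\emptyset$. Obtain $\mathcal J_{r+1}$ by adding to $\mathcal J_r$ every coordinate that has influence above $\tau$ in some restriction of $f$ fixing $\mathcal J_r$. Each added coordinate has $\operatorname{Inf}_j(f)\ge\tau\beta^{|\mathcal J_r|}$. Hence $|\mathcal J_r|$ is bounded in terms of $r,\beta,p,\mathcal I$.

For some $r<\lceil\mathcal I/(\tau p)\rceil$, the influences in $\mathcal J_{r+1}\setminus\mathcal J_r$ sum to at most $\tau p$. By Markov's inequality, a random restriction fixing $\mathcal J_r$ has all influences at most $\tau$, except with probability $p$. Averaging (22) bounds its expected variance by

$$p+2kp+2\mathcal I/k\le7\sqrt{p\mathcal I}.\qquad∎$$

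## Appendix B: Proof of Corollary 1

Identify a PMF with $p=P(1)$, and let $W_0,W_1$ be the rows of $W$. Summing over their common support,

$$p(1-p)\phi''(p)=\alpha-1+\sum_y\frac{W_0(y)W_1(y)}{(1-p)W_0(y)+pW_1(y)}.$$

The right side is constant or strictly convex in $p$. It is negative somewhere, since $C>0$. Thus $\phi$ is strictly concave on one open interval $\mathcal A$ and strictly convex on each remaining interval.

Let $\breve\phi$ be the lower convex envelope, so that $C=\max(\phi-\breve\phi)$. The set $\{\phi>\breve\phi\}$ contains $\mathcal A$, and each of its components meets $\mathcal A$. It is therefore a single interval $(a,b)$, on which $\breve\phi$ is affine.

Every maximizer of $\phi-\breve\phi$ lies in the closure of $\mathcal A$, so there is only one by strict concavity. This fixes $\bar\lambda$. A maximizing $\lambda$ must be supported where $\phi$ meets the line extending $\breve\phi|_{[a,b]}$. Since $\phi$ is affine on no interval, these points are exactly $a$ and $b$. Hence $\lambda$ is unique.

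If $V=0$, then $P_u(x)=e^{I(U;X)}Q_X(x)$ whenever $P_u(x)>0$. As $I(U;X)>0$, no $P_u$ has full support. Both posteriors are thus point masses, and $Q_X(0)=Q_X(1)$. ∎
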